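# The classification of decomposable product systems over convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson proved that a decomposable product system over $\mathbb R_+$ is determined by its index. We classify decomposable product systems over every closed convex cone in $\mathbb R^d$ that is spanning and pointed, and we determine all isomorphisms between them. The complete invariant is a pencil of self-adjoint operators together with a quadratic polynomial with values in $\Lambda^2(\mathbb R^d)^*$. Over $\mathbb R_+^2$ it is an arbitrary positive contraction together with an arbitrary real Hermitian quadratic polynomial, up to affine unitary changes of variable. We also compute the Namitha–Sundar cohomology of every pure isometric representation, and show that an explicit 3-form is the only obstruction to admissibility.

## 1. Introduction

Let $P\subset\mathbb R^d$ be a closed convex cone with $P-P=\mathbb R^d$ and $P\cap-P=\{0\}$. Write $a\le b$ if $b-a\in P$.

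A *product system* over $P$ is a measurable field of nonzero separable Hilbert spaces $E(a)$, with a measurable associative product that identifies $E(a)\otimes E(b)$ with $E(a+b)$. Isomorphisms are measurable, multiplicative and unitary on fibres. Product systems classify $E_0$-semigroups over $P$ up to cocycle conjugacy [MS].

A nonzero vector $u\in E(c)$ is *decomposable* if, whenever $0\le a\le c$, it is the product of a vector in $E(a)$ and a vector in $E(c-a)$. Let $D(c)$ be the set of such vectors. We call $E$ *decomposable* if $D(c)$ is total in $E(c)$ for every $c$. The papers [Su, NS] also require $D(a)D(b)=D(a+b)$; we show that this is automatic.

### 1.1 Previous results

Arveson [A2, A3] proved that the decomposable systems over $\mathbb R_+$ are exactly the product systems of CCR flows.

Sundar [Su] proved that a decomposable system over $P$ comes from a CCR flow if and only if it has a unit. He also proved that a CCR flow determines its pure isometric representation, and he found decomposable systems without units.

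Namitha and Sundar [NS] showed that every decomposable system is built from a pure isometric representation $V$, an "admissible" 2-cocycle $\Gamma$ for $V$, and a phase function $\alpha$. They showed that $V$ and the class of $\Gamma$ in a group $H^2(P,V)$, taken up to unitary equivalence, classify the system up to a twist by a multiplier. They computed $H^2(P,V)$ and its admissible part for the shifts associated with transitive actions of $\mathbb R^d$.

They left the classification open. It requires a description of all $V$, of all cocycles for each $V$, and of the admissible ones among them. It also requires a passage from isomorphism up to multipliers to isomorphism. We carry out all four steps.

### 1.2 The invariants

Fix an interior point $e$ of $P$. For a strongly continuous unitary representation $\pi$ of $\mathbb R^d$ on a Hilbert space $\mathfrak k$, write $\pi(tx)=\exp(itA(x))$. Let $\mathfrak k^\infty$ be the space of smooth vectors and $\mathfrak k^0$ the space of fixed vectors.

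**Definition.** A *pencil* $\mathfrak p=(\mathfrak k,A,\sigma)$ consists of such a representation on a separable Hilbert space $\mathfrak k$, and a real-linear map $\sigma$ from $\mathbb R^d$ to the bounded self-adjoint operators on $\mathfrak k$, such that:

* **(P1)** $A(e)=0$, $\sigma(e)=1$, and $\sigma(a)\ge0$ for $a\in P$.
* **(P2)** The operators $\sigma(x)$ commute with each other, and each operator $\gamma(x,y):=\sigma(x)A(y)-\sigma(y)A(x)$ is symmetric on $\mathfrak k^\infty$.

A real-linear map $v:\mathbb R^d\to\mathfrak k^\infty$ is *closed* if $v(e)=0$ and $A(x)v(y)=A(y)v(x)$ for all $x,y$. For example, $Ak:x\mapsto A(x)k$ is closed for each $k\in\mathfrak k^\infty$. For closed $v$, put
$$w(x,y)=\sigma(x)v(y)-\sigma(y)v(x),\qquad \tau_v(x,y,z)=\sum_{\rm cyclic}\operatorname{Im}\langle\sigma(x)v(y),v(z)\rangle .$$
Then $\tau_v$ is an alternating real 3-form on $\mathbb R^d$.

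**Definition.** A *datum* $\mathfrak D=(\mathfrak p,v,\omega)$ consists of a pencil, a closed $v$ with $\tau_v=0$, and a real 2-form $\omega\in\Lambda^2(\mathbb R^d)^*$. Its *quadratic polynomial* is the map $Q:\mathfrak k^\infty\to\Lambda^2(\mathbb R^d)^*$ given by
$$Q(\xi)=\langle\gamma\xi,\xi\rangle+2\operatorname{Re}\langle w,\xi\rangle+\omega .$$
An *isomorphism* $\mathfrak D\to\mathfrak D'$ is an affine map $\xi\mapsto U(\xi-k)$ carrying $Q$ to $Q'$, where $U$ is a unitary intertwining the pencils and $k\in\mathfrak k^\infty$.

Since $\gamma(e,y)=A(y)$ and $w(e,y)=v(y)$, this map carries $Q$ to $Q'$ exactly when
$$v'=U(v+Ak),\qquad \omega'=Q(k).\tag{1.1}$$

### 1.3 New results

The explicit formulas (2.1), (4.1), (5.2) and (6.1) attach a decomposable product system $E(\mathfrak D)$ to each datum.

**Theorem 1 (Classification).**

1. Every decomposable product system over $P$ is isomorphic to some $E(\mathfrak D)$.
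2. $E(\mathfrak D)\cong E(\mathfrak D')$ if and only if $\mathfrak D\cong\mathfrak D'$.
3. Isomorphisms $E(\mathfrak D)\to E(\mathfrak D')$, modulo multiplication by characters of $\mathbb R^d$, correspond bijectively to isomorphisms $\mathfrak D\to\mathfrak D'$. The correspondence respects composition. In particular, the gauge group is an extension
$$1\to\widehat{\mathbb R^d}\to\operatorname{Aut}E(\mathfrak D)\to\operatorname{Aut}\mathfrak D\to1 .$$

For $d=1$ a datum is just a Hilbert space, and this is Arveson's classification. For $d=2$ all the compatibility conditions disappear.

**Corollary 2 (Two parameters).** Decomposable product systems over $\mathbb R_+^2$ are classified by pairs $(B,q)$ on a separable Hilbert space $\mathfrak k$, where $0\le B\le1$ and
$$q(\xi)=\langle A\xi,\xi\rangle+2\operatorname{Re}\langle v,\xi\rangle+\theta\qquad(\xi\in\operatorname{Dom}A).$$
The self-adjoint operator $A$, the vector $v\in\mathfrak k$ and the number $\theta\in\mathbb R$ are arbitrary. Two pairs give isomorphic systems exactly when they differ by a unitary and a translation $q\mapsto q(\cdot+k)$ with $k\in\operatorname{Dom}A$.

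The proof uses three further theorems. Sundar [Su, §3] asked whether a product of decomposable vectors is decomposable. The answer is yes when these vectors are total, and no in general (Remark 3.1).

**Theorem 3.** If $D(a)$ is total in $E(a)$ for every $a\in P$, then $D(a)D(b)=D(a+b)$ for all $a,b\in P$.

**Theorem 4.** Unitary equivalence classes of pure isometric representations of $P$ correspond bijectively to unitary equivalence classes of pencils. The unitary intertwiners on the two sides also correspond.

**Theorem 5.** Let $V$ be the pure isometric representation with pencil $\mathfrak p$.

1. $H^2(P,V)\cong\{\text{closed }v\}/\{Ak:k\in\mathfrak k^\infty\}$.
2. The class of $v$ is admissible if and only if $\tau_v=0$.
3. $\tau_v=\tau_{v^0}$, where $v^0$ is the projection of $v$ onto $\mathfrak k^0$. In particular, every cocycle is admissible if $d\le2$ or $\mathfrak k^0=0$.
4. For $d\ge2$, $H^2(P,V)=0$ if and only if $0$ is not in the joint spectrum of $A$.

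Section 8 also describes the units of $E(\mathfrak D)$ and determines which twists by multipliers change its isomorphism class.

**Sources of ideas.** The operators $\sigma,\gamma$ come from Livšic's theory of vessels [LKMV]. Shamovich and Vinnikov [SV] use such pencils to construct unitary dilations. For orthants and finite-dimensional $\mathfrak k$, a description of the kind in Theorem 4 is due to Bhattacharyya, Rastogi, Sinha and Vijaya Kumar [BRSV]. The reduction of 2-cocycles to 1-cocycles is from [A3, NS], and detecting inadmissibility by antisymmetrisation is from [NS]. Smoothing cocycles, integrating forms over simplices, and spectral criteria for vanishing are standard in group cohomology [G].

## 2. Conventions and quoted results

Inner products are linear in the first variable. Let $\mathcal F(K)$ be the symmetric Fock space over $K$, with exponential vectors $\varepsilon(f)$ and vacuum $\Omega=\varepsilon(0)$. Write $\mathcal F(J)$ for the second quantisation of $J$. The Weyl operators satisfy
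$$W(f)\varepsilon(h)=\exp\big(-\tfrac12\|f\|^2-\langle h,f\rangle\big)\varepsilon(f+h),\qquad W(f)W(h)=\exp(i\operatorname{Im}\langle f,h\rangle)W(f+h).$$

An *isometric representation* $V$ of $P$ is a strongly continuous semigroup of isometries on a separable Hilbert space $H$. It is *pure* if $\bigcap_aV_aH=0$. Put $K_a=\ker V_a^*$, so that $K_{a+b}=K_a\oplus V_aK_b$. The CCR product system of $V$ has fibres $\mathcal F(K_a)$ and product $\varepsilon(f)\odot\varepsilon(h)=\varepsilon(f+V_ah)$.

For the shift semigroup $S_t$ on $L^2(\mathbb R_+,\mathfrak k)$ we call this the *exponential system* of $\mathfrak k$. We allow $\mathfrak k=0$.

**Arveson's theorems** ([A1], [A3, Chapters 3 and 6]; see also [Su, §2]).

* **(A1)** A decomposable product system over $\mathbb R_+$ is isomorphic to an exponential system. The decomposable vectors of an exponential system are the nonzero multiples of exponential vectors.
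* **(A2)** The isomorphisms between the exponential systems of $\mathfrak k$ and $\mathfrak k'$ are the families $\exp(i\mu t)\mathcal F(U)W(1_{[0,t]}k)$. Here $\mu\in\mathbb R$, $k\in\mathfrak k$, and $U:\mathfrak k\to\mathfrak k'$ is a unitary acting pointwise.

Given a pure $V$ and Borel functions $\Gamma(a,b)\in K_b$ and $\alpha(a,b)\in\mathbb T$ on $P\times P$, define
$$u\cdot u'=\alpha(a,b)\;u\odot W(\Gamma(a,b))u'\qquad(u\in\mathcal F(K_a),\ u'\in\mathcal F(K_b)).\tag{2.1}$$
Put
$$\partial\alpha(a,b,c)=\frac{\alpha(a,b)\alpha(a+b,c)}{\alpha(a,b+c)\alpha(b,c)},\qquad \Theta(a,b,c)=\operatorname{Im}\langle\Gamma(a,b+c),V_b\Gamma(b,c)\rangle .$$
For real-valued functions, $\partial$ denotes the additive version. By the Weyl relations, (2.1) is associative exactly when
$$\Gamma(a,b+c)+V_b\Gamma(b,c)=\Gamma(a,b)+V_b\Gamma(a+b,c)\tag{2.2}$$
and
$$\partial\alpha=\exp(i\Theta).\tag{2.3}$$
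We then obtain a product system $E(V,\Gamma,\alpha)$. Its exponential vectors are decomposable, so it is decomposable.

A Borel solution $\Gamma$ of (2.2) is a *2-cocycle*. It is *admissible* if (2.3) has a Borel solution $\alpha$.

**The Namitha–Sundar theorem** [NS, Theorem 1.1]. *If every $D(a)$ is total and $D(a)D(b)=D(a+b)$ for all $a,b$, then $E$ is isomorphic to some $E(V,\Gamma,\alpha)$.*

Let $\lambda_a\in\mathbb T$ and $\xi_a\in K_a$. By the Weyl relations again, the family $\lambda_aW(\xi_a)$ is multiplicative from $E(V,\Gamma,\alpha)$ to $E(V,\Gamma',\alpha')$ exactly when
$$V_a(\Gamma'-\Gamma)(a,b)=\xi_{a+b}-\xi_a-V_a\xi_b\tag{2.4}$$
and
$$\frac{\lambda_a\lambda_b}{\lambda_{a+b}}\,\alpha'(a,b)=\alpha(a,b)\exp(i\vartheta(a,b)),\tag{2.5}$$
where
$$\vartheta(a,b)=\operatorname{Im}\langle\xi_{a+b},V_a\Gamma(a,b)\rangle-\operatorname{Im}\langle\Gamma'(a,b),\xi_b\rangle .$$

Two 2-cocycles are *cohomologous* if (2.4) holds for a Borel $\xi$, and $H^2(P,V)$ is the space of classes. For cohomologous cocycles, transporting the product along $W(\xi_a)$ gives
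$$E(V,\Gamma,\alpha)\cong E(V,\Gamma',\alpha\exp(i\vartheta)).\tag{2.6}$$
In particular, admissibility depends only on the class.

**Lemma 2.1** (cf. [LR]). Let $m:P\times P\to\mathbb T$ be a *multiplier*, meaning that $m$ is Borel and $\partial m=1$. Then
$$m(a,b)=\exp\big(\tfrac i2\omega(a,b)\big)\,\lambda_a\lambda_b/\lambda_{a+b}$$
for some $\omega\in\Lambda^2(\mathbb R^d)^*$ and some Borel $\lambda:P\to\mathbb T$.

*Proof.* For multipliers on $\mathbb R^d$ this is classical [Va, Chapter VII], so it suffices to extend $m$. After division by a constant, $m(a,0)=m(0,a)=1$.

The product $(s,a)(t,b)=(st\,m(a,b),a+b)$ makes $\mathbb T\times P$ a cancellative monoid whose elements commute up to $\mathbb T$. By Ore's theorem it embeds in its group of fractions, which is a central extension of $\mathbb R^d$ by $\mathbb T$.

Lift $x\in\mathbb R^d$ to $(1,ne)^{-1}(1,x+ne)$, where $n=n(x)\ge0$ is the least integer with $x+ne\in P$. The multiplier of this lifting extends $m$. On each set where $n(x),n(y),n(x+y)$ are constant, it is a fixed product of values of $m^{\pm1}$ at affine functions of $(x,y)$. Hence it is Borel. ∎

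We also use the fact that a Borel 1-cocycle for a continuous unitary representation of $\mathbb R^n$ on a separable Hilbert space is continuous. Indeed, it defines a Borel homomorphism into a Polish semidirect product, and such homomorphisms are continuous [K, Theorem 9.10].

## 3. Products of decomposable vectors

*Proof of Theorem 3.* For $x\in P$, let $C(x)\supset D(x)$ be the set of vectors in $E(x)$ that are decomposable for the one-parameter system $(E(tx))_{t>0}$. By (A1), $E(x)$ is a Fock space $\mathcal F(\mathcal K_x)$, in which $C(x)$ consists of the nonzero multiples of exponential vectors.

For $u,u',o\in C(x)$ proportional to $\varepsilon(f),\varepsilon(f'),\varepsilon(h)$, put $L(u,u';o)=\langle f-h,f'-h\rangle$. Then
$$\exp L(u,u';o)=\frac{\langle u,u'\rangle\langle o,o\rangle}{\langle u,o\rangle\langle o,u'\rangle}.\tag{3.1}$$
For the left factors of $u,u',o$ in $E(tx)$, the ratio (3.1) equals $\exp\int_0^t\langle f(s)-h(s),f'(s)-h(s)\rangle\,ds$. Thus it is continuous in $t\in[0,1]$, and $L$ is the value at $t=1$ of its continuous logarithm starting at $0$.

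Fix $a,b\in P$, put $c=a+b$, and fix a unit vector $o\in D(c)$. A tensor that is elementary across each of several successive cuts is a product of the corresponding factors. So for $0\le p\le q\le c$, each $u\in D(c)$ factors as $u(0,p)u(p,q)u(q,c)$. The factors are decomposable and unique up to scalars. Put
$$L_{p,q}(u,u')=L\big(u(p,q),u'(p,q);o(p,q)\big).$$
By (3.1), $\exp L_{p,r}=\exp L_{p,q}\exp L_{q,r}$ for $p\le q\le r$. We claim that
$$L_{0,c}=L_{0,a}+L_{a,c}.\tag{3.2}$$

When $u=u'$ all these numbers are nonnegative, so they add. Hence $G_u(p)=L_{0,p}(u,u)$ satisfies
$$G_u(q)-G_u(p)=L_{p,q}(u,u)\ge0 .$$
The function $(s,t)\mapsto G_u(sa+tb)$ on $[0,1]^2$ is therefore increasing in each variable. It is separately continuous, by the continuity along segments noted above. A monotone, separately continuous function on a square is jointly continuous.

By the Cauchy–Schwarz inequality,
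$$|L_{p,q}(u,u')|^2\le\big(G_u(q)-G_u(p)\big)\big(G_{u'}(q)-G_{u'}(p)\big).$$
Comparing two points of the square with their coordinatewise minimum, we see that $(s,t)\mapsto\exp L_{0,sa+tb}(u,u')$ is continuous. It does not vanish, so it has a continuous logarithm equal to $0$ at $(0,0)$. Following this logarithm along the diagonal gives $L_{0,c}$. Following it along the two sides through $(1,0)$ gives $L_{0,a}+L_{a,c}$. This proves (3.2).

Change the Fock coordinates on $E(a),E(b),E(c)$ by Weyl operators and phases, so that $o(0,a)$, $o(a,c)$ and their product $o$ are the vacua. Normalise $u\in D(c)$ by $\langle u,o\rangle=1$. Then $u=\varepsilon(f)=\varepsilon(f_1)\varepsilon(f_2)$, and (3.2) reads
$$\langle f,f'\rangle=\langle f_1,f_1'\rangle+\langle f_2,f_2'\rangle .$$

Since $D(c)$ is total, the vectors $f$ that occur are total in $\mathcal K_c$. So $f\mapsto f_1\oplus f_2$ extends to an isometry $J:\mathcal K_c\to\mathcal K_a\oplus\mathcal K_b$. The inverse of the multiplication map agrees with $\mathcal F(J)$ on $D(c)$, hence everywhere. It is onto, so $J$ is unitary.

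Therefore $C(a)C(b)=C(a+b)$ for all $a,b$. This implies $C(c)\subset D(c)$ for every $c$. So $C=D$, and the theorem follows. ∎

**Remark 3.1.** Totality is needed. Over $\mathbb R_+^2$ take $E(s,t)=\mathcal F(L^2[0,s])\otimes\mathcal F(L^2[0,t])$. Put
$$(u_1\otimes u_2)(u_1'\otimes u_2')=(-1)^{mn}(u_1\odot u_1')\otimes(u_2\odot u_2')$$
when $u_2$ and $u_1'$ have $m$ and $n$ particles. This is a system of CAR type; compare [Sr, Ar].

For $f\ne0$, consider $\varepsilon(f)\in D(1,0)$ and $\varepsilon(f)\in D(0,1)$. In the factorisation $E(0,1)\otimes E(1,0)$ their product is
$$\varepsilon(f)\otimes\varepsilon(f)_{\rm even}+\varepsilon(-f)\otimes\varepsilon(f)_{\rm odd}.$$
This tensor has rank two, so the product is not decomposable.

## 4. Isometric representations

Put $\chi_z(t)=\exp(izt)$. We prove Theorem 4 in the following form. The representation with pencil $\mathfrak p$ acts on $H=L^2(\mathbb R_+,\mathfrak k)$ and is determined by
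$$V_a^*(\chi_zk)=\chi_z\exp\big(i(A(a)+z\sigma(a))\big)k\qquad(\operatorname{Im}z>0,\ k\in\mathfrak k).\tag{4.1}$$

We begin with a reformulation of (P2). For real $\lambda$, put $X=A(x)+\lambda\sigma(x)$ and $Y=A(y)+\lambda\sigma(y)$. Comparing coefficients of $\lambda$ shows that (P2) is equivalent to
$$\langle X\xi,Y\eta\rangle=\langle Y\xi,X\eta\rangle\quad\text{for all }\xi,\eta\in\mathfrak k^\infty\text{ and all }x,y,\lambda.\tag{4.2}$$

### 4.1 From a representation to a pencil

Let $V$ be pure. Every $a\in P$ satisfies $a\le re$ for some $r>0$, so the semigroup $(V_{te})$ is pure. By Cooper's theorem [C], a pure one-parameter isometric semigroup is a shift. So we may assume that $H=L^2(\mathbb R_+,\mathfrak k)$ and $V_{te}=S_t$.

If $a\le re$, then
$$K_a\subset L^2([0,r],\mathfrak k),\qquad V_aL^2([0,t],\mathfrak k)\subset L^2([0,t+r],\mathfrak k).$$
Hence $V_a^*$ extends to an operator $T_a$ on $\mathcal L=L^2_{\rm loc}([0,\infty),\mathfrak k)$, defined by $\langle T_aF,f\rangle=\langle F,V_af\rangle$ for compactly supported $f$. These operators form a semigroup, and $T_{te}$ is the backward shift.

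The solutions $F$ of $T_{te}F=\exp(izt)F$ for all $t\ge0$ are the functions $\chi_zk$. So for every $z\in\mathbb C$ there are operators $\pi_z(a)$ on $\mathfrak k$ with
$$T_a(\chi_zk)=\chi_z\,\pi_z(a)k .$$
They are multiplicative in $a$, and $\pi_z(te)=\exp(izt)$. They extend to a representation of $\mathbb R^d$ by $\pi_z(x)=\exp(-izn)\pi_z(x+ne)$ for large $n$.

For $h>0$ we have
$$\langle\pi_z(a)k,l\rangle\int_0^h\chi_z(t)\,dt=\langle\chi_zk,V_a(1_{[0,h]}l)\rangle .\tag{4.3}$$
Thus $\pi_z(a)$ is bounded, entire in $z$, and weakly continuous in $a$.

For $\operatorname{Im}z>0$ we have $\chi_zk\in H$, so $\|\pi_z(a)\|\le1$. By continuity the same holds for real $z$. For real $z$, therefore, $\pi_z$ is a group of contractions, hence a unitary representation. Put $\pi=\pi_0$; this defines $A$.

Suppose $a\le re$ and $|z|\le1/r$, and take $h=r$ in (4.3). The integral has modulus at least $r/4$. The right side has modulus at most $\sqrt2\exp(2)\,r\|k\|\|l\|$. Hence
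$$\|\pi_z(a)\|\le42\qquad(0\le a\le re,\ |z|\le1/r).$$
Apply this to $sa\le sre$. For fixed $z$, Cauchy's estimates give
$$\pi_z(sa)=\pi(sa)+zM_s+O(s^2)\quad(s\downarrow0),\qquad\|M_s\|\le42\,rs ,$$
where $M_s$ does not depend on $z$. Choose $s_j\downarrow0$ so that $M_{s_j}/s_j$ converges in the weak operator topology, and call the limit $i\sigma(a)$.

The group $s\mapsto\pi_z(sa)$ is weakly continuous, hence strongly continuous. Let $G_z$ be its generator. For $\xi\in\operatorname{Dom}A(a)$,
$$s_j^{-1}\big(\pi_z(s_ja)\xi-\xi\big)\to i(A(a)+z\sigma(a))\xi\quad\text{weakly}.$$
Pairing with vectors in $\operatorname{Dom}G_z^*$ shows that $G_z=G_z^{**}$ extends $i(A(a)+z\sigma(a))$. Both operators are generators, so they are equal. Thus
$$\pi_z(sa)=\exp\big(is(A(a)+z\sigma(a))\big).\tag{4.4}$$

This formula determines $\sigma(a)$ and shows that $\sigma$ is positively homogeneous. It gives $A(e)=0$ and $\sigma(e)=1$. Unitarity at $z=1$ gives $\sigma(a)=\sigma(a)^*$, and contractivity at $z=i$ gives $\sigma(a)\ge0$.

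For $\xi,\eta\in\mathfrak k^\infty$, differentiate
$$\langle\pi_1(s(a+b))\xi,\eta\rangle=\langle\pi_1(sb)\xi,\pi_1(-sa)\eta\rangle$$
at $s=0$. This gives $\sigma(a+b)=\sigma(a)+\sigma(b)$, so $\sigma$ extends linearly to $\mathbb R^d$.

Finally, the unitary groups $\pi_\lambda(sx)$ and $\pi_\lambda(ty)$ commute. This gives (4.2) for $x,y\in P$, and by bilinearity for all $x,y$. We have obtained a pencil satisfying (4.1).

### 4.2 From a pencil to a representation

Given a pencil, define $\pi_z(x)=\exp(i(A(x)+z\sigma(x)))$. By the Dyson series it is entire in $z$.

Fix a real $\lambda$ and take $X,Y$ as in (4.2). The operator $X+iY$ is a bounded perturbation of the normal operator $A(x)+iA(y)$. So it is closed, its adjoint is $X-iY$ on the same domain, and $\mathfrak k^\infty$ is a core for both. By (4.2),
$$\|(X+iY)\xi\|=\|(X-iY)\xi\|\qquad(\xi\in\mathfrak k^\infty).$$
Hence $X+iY$ is normal.

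Its real and imaginary parts agree with $X$ and $Y$ on $\mathfrak k^\infty$, where $X$ and $Y$ are essentially self-adjoint. So $X$ and $Y$ commute strongly. For the same reason, the closure of $X+Y$ is $A(x+y)+\lambda\sigma(x+y)$. Thus $\pi_\lambda$ is a strongly continuous unitary representation of $\mathbb R^d$. By analytic continuation, $\pi_z$ is multiplicative for all $z$.

For $a\in P$ and $\operatorname{Im}z\ge0$, the generator $i(A(a)+z\sigma(a))$ is dissipative, so $\|\pi_z(a)\|\le1$. Identify $H$ with the Hardy space of the lower half-plane by $\hat f(\zeta)=\int_0^\infty\exp(-i\zeta t)f(t)\,dt$. Let $V_a$ be multiplication by $\pi_{\bar\zeta}(a)^*$.

This function is analytic and contractive in the lower half-plane, and unitary on $\mathbb R$. So $V$ is a semigroup of isometries, and it is strongly continuous by dominated convergence. It is pure because $V_{te}=S_t$. Since $\langle f,\chi_zk\rangle=\langle\hat f(\bar z),k\rangle$, it satisfies (4.1).

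The vectors $\chi_zk$ with $\operatorname{Im}z>0$ are total in $H$, so the two constructions are mutually inverse. A unitary intertwining two such representations intertwines the shifts, so it is a unitary $U:\mathfrak k\to\mathfrak k'$ acting pointwise. By (4.1) and (4.4), such a $U$ intertwines the representations exactly when it intertwines the pencils. This proves Theorem 4. ∎

### 4.3 Two identities

For $F\in\mathcal L$, define $F[a]\in K_a$ by $\langle F[a],f\rangle=\langle F,f\rangle$ for all $f\in K_a$. It is a Borel function of $a$. From $K_{a+b}=K_a\oplus V_aK_b$ we get
$$F[a+b]=F[a]+V_a\big((T_aF)[b]\big).\tag{4.5}$$

Regard $k\in\mathfrak k$ as a constant function, so that $T_ak=\pi(a)k$. Then
$$\langle k[a],l[a]\rangle=\int_0^1\langle\sigma(a)\pi(sa)k,\pi(sa)l\rangle\,ds .\tag{4.6}$$
To see this, take $z=i\delta$ with $\delta>0$. By (4.1),
$$\begin{aligned}\langle(\chi_zk)[a],(\chi_zl)[a]\rangle&=\frac{\langle k,l\rangle-\langle\pi_z(a)k,\pi_z(a)l\rangle}{2\delta}\\&=\int_0^1\langle\sigma(a)\pi_z(sa)k,\pi_z(sa)l\rangle\,ds .\end{aligned}$$
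The second equality follows by differentiating in $s$ when $k,l\in\operatorname{Dom}A(a)$, and by density in general. Now let $\delta\to0$.

## 5. Cocycles

Fix a pencil and its representation $V$. Consider smooth maps $g:\mathbb R^d\to\mathfrak k$ that vanish on $\mathbb Re$ and satisfy
$$g(x+y)=g(x)+\pi(x)g(y).$$
We first show that these correspond bijectively to closed maps $v$.

Given $g$, let $iv$ be its derivative at $0$. The vector $g(p)$ is smooth, because $\pi(x)g(p)=g(x+p)-g(x)$. Differentiating the cocycle identity in each of its two variables gives
$$\partial_yg(p)=i\pi(p)v(y)=i\big(A(y)g(p)+v(y)\big).\tag{5.1}$$
So $v(y)$ is a smooth vector, and the symmetry of second derivatives shows that $v$ is closed.

Conversely, for closed $v$ the 1-form $i\pi(p)v(dp)$ is closed. Its primitive
$$g(x)=i\int_0^1\pi(sx)v(x)\,ds$$
is smooth and vanishes on $\mathbb Re$. It is a cocycle, because $g(x+p)$ and $g(x)+\pi(x)g(p)$ have the same derivative in $p$ and agree at $p=0$.

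Under this correspondence, $Ak$ corresponds to $x\mapsto\pi(x)k-k$. Define
$$\Gamma_v(a,b)=g(a)[b].\tag{5.2}$$
By (4.5), this is a 2-cocycle.

**Proposition 5.1.** Every 2-cocycle is cohomologous to some $\Gamma_v$. For $\Gamma=\Gamma_v$ and $\Gamma'=\Gamma_{v'}$, the solutions of (2.4) are exactly the families $\xi_a=k[a]$ with $k\in\mathfrak k^\infty$ and $v'=v+Ak$.

*Proof.* Let $\Gamma$ be a 2-cocycle. Projecting (2.2) onto $K_b$ shows that $\Gamma(a,b)$ is the projection of $\Gamma(a,b+c)$. Hence $\Gamma(a,b)=\varphi_a[b]$ for a unique $\varphi_a\in\mathcal L$. Applying $V_b^*$ to (2.2) gives
$$\varphi_{a+b}=\varphi_b+T_b\varphi_a .$$
By (4.5), adding $T_aF-F$ to $\varphi_a$, for any $F\in\mathcal L$, does not change the class of $\Gamma$. We make three such changes.

First, the equation $T_eF-F=-\varphi_e$ can be solved recursively on the intervals $[n,n+1]$. So we may assume $\varphi_e=0$. The identity $\varphi_e+T_e\varphi_a=\varphi_a+T_a\varphi_e$ then shows that every $\varphi_a$ is 1-periodic.

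Second, $t\mapsto\varphi_{te}$ is now a 1-periodic Borel cocycle for the rotation action on $L^2(\mathbb R/\mathbb Z,\mathfrak k)$. It is therefore continuous. Its mean $F=\int_0^1\varphi_{se}\,ds$ satisfies $F=\varphi_{te}+T_{te}F$. So we may assume $\varphi_{te}=0$ for all $t$. It follows that
$$T_{te}\varphi_a=\varphi_{a+te}=\varphi_a .$$
Thus $\varphi_a$ is a constant function $g(a)$. The formula $g(x)=g(x+ne)$, for large $n$, extends $g$ to a Borel cocycle for $\pi$ on $\mathbb R^d$. This cocycle is continuous and vanishes on $\mathbb Re$.

Third, choose $\rho\in C_c^\infty(\mathbb R^d)$ with integral one, and put $k=\int\rho(y)g(y)\,dy$. Then
$$g(x)+\pi(x)k-k=\int\rho(y)g(x+y)\,dy-k$$
is smooth in $x$ and vanishes on $\mathbb Re$. So $\Gamma$ is cohomologous to some $\Gamma_v$.

Now suppose that $\xi$ solves (2.4) for $\Gamma_v$ and $\Gamma_{v'}$. Projecting onto $K_a$ shows that $\xi_a=F[a]$ for some $F\in\mathcal L$. By (4.5), equation (2.4) becomes
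$$T_aF-F=g'(a)-g(a).$$
Taking $a=te$ shows that $F$ is a constant $k$. Then $\pi(x)k-k=g'(x)-g(x)$ on $P$, and hence on $\mathbb R^d$ by invariance under translation along $e$. So $k$ is smooth and $v'=v+Ak$. The converse follows by reversing these steps. ∎

This proves Theorem 5(1).

## 6. The obstruction and the phases

For closed $v$ and $\omega\in\Lambda^2(\mathbb R^d)^*$, define $\alpha_{v,\omega}=\exp(i\beta)$, where
$$\begin{aligned}\beta(a,b)=\tfrac12\omega(a,b)&+\int_0^1\!\!\int_0^s\operatorname{Re}\langle w(a,b),g(sa+tb)\rangle\,dt\,ds\\&-\int_0^1\operatorname{Im}\langle\sigma(b)g(a+tb),g(tb)\rangle\,dt .\end{aligned}\tag{6.1}$$

**Proposition 6.1.** For $\Gamma=\Gamma_v$ we have $\partial\beta=\Theta-\tfrac13\tau_v$.

*Proof.* Take points $p_0=0$ and $p_1,p_2,p_3\in\mathbb R^d$, and put $g_j(p)=g(p-p_j)$. Define smooth 1-forms and 2-forms on $\mathbb R^d$ by
$$\eta_{jk}(x)=\operatorname{Im}\langle\sigma(x)g_j,g_k\rangle,\qquad\kappa_j(x,y)=\omega(x,y)+\operatorname{Re}\langle w(x,y),g_j\rangle .$$
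By (5.1),
$$\sigma(y)\partial_xg_j-\sigma(x)\partial_yg_j=-i\big(\gamma(x,y)g_j+w(x,y)\big).$$
Since $\gamma$ is symmetric, it follows that
$$d\eta_{jk}=-\operatorname{Re}\langle\gamma g_j+w,g_k\rangle+\operatorname{Re}\langle g_j,\gamma g_k+w\rangle=\kappa_j-\kappa_k .\tag{6.2}$$
In particular $d\kappa_0=d\kappa_1$ for every choice of $p_1$. So $d\kappa_0$ is translation invariant. Evaluating it at $p=0$ gives
$$d\kappa_0(x,y,z)=\sum_{\rm cyclic}\operatorname{Re}\langle w(y,z),iv(x)\rangle=2\tau_v(x,y,z).\tag{6.3}$$

Now let $p_1=a$, $p_2=a+b$ and $p_3=a+b+c$. Write $[jk]$, $[jkl]$ and $[0123]$ for the oriented affine simplices with the indicated vertices. By (4.5) and (4.6),
$$\Theta(a,b,c)=\int_0^1\operatorname{Im}\langle\sigma(c)\pi(b+sc)g(a),\pi(sc)g(b)\rangle\,ds .$$
At the point $p_2+sc$ we have $g_0-g_1=\pi(b+sc)g(a)$ and $g_1-g_2=\pi(sc)g(b)$. Since $\eta_{11}=0$,
$$\Theta(a,b,c)=\int_{[23]}(\eta_{01}+\eta_{12}-\eta_{02}).$$

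Formula (6.1) says that $\beta(a,b)=\int_{[012]}\kappa_0-\int_{[12]}\eta_{01}$. Writing the other three terms of $\partial\beta$ in the same way, we obtain
$$\partial\beta(a,b,c)=\int_{[012]+[023]-[013]}\kappa_0-\int_{[123]}\kappa_1+\int_{[13]-[12]}\eta_{01}+\int_{[23]}(\eta_{12}-\eta_{02}).$$
By Stokes' theorem, (6.2) and (6.3), the first two terms together equal
$$\int_{[123]}(\kappa_0-\kappa_1)-\int_{[0123]}d\kappa_0=\int_{[23]-[13]+[12]}\eta_{01}-\tfrac13\tau_v(a,b,c).$$
Adding the last two terms proves the proposition. ∎

For a function $\alpha:P\times P\to\mathbb T$, define its *curvature* by
$$\operatorname{curv}\alpha\,(a,b)=\lim_{s\downarrow0}\frac1{is^2}\left(\frac{\alpha(sa,sb)}{\alpha(sb,sa)}-1\right),$$
when the limit exists. Curvature is additive under products, and it vanishes for symmetric functions. By (6.1), $\beta(sa,sb)=\frac12s^2\omega(a,b)+O(s^3)$. Hence $\operatorname{curv}\alpha_{v,\omega}=\omega$.

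**Proposition 6.2.** $\Gamma_v$ is admissible if and only if $\tau_v=0$. In that case, the Borel solutions of (2.3) are exactly the functions
$$\alpha(a,b)=\alpha_{v,\omega}(a,b)\,\lambda_a\lambda_b/\lambda_{a+b}$$
with $\omega\in\Lambda^2(\mathbb R^d)^*$ and $\lambda:P\to\mathbb T$ Borel. Here $\omega=\operatorname{curv}\alpha$.

*Proof.* Put $m=\alpha/\alpha_{v,0}$. By Proposition 6.1, equation (2.3) is equivalent to $\partial m=\exp(i\tau_v/3)$.

The alternating product of $\partial m(a,b,c)$ over the six permutations of $a,b,c$ equals $1$. So the existence of a solution implies $\exp(2i\tau_v)=1$ on $P^3$. Scaling the arguments gives $\tau_v=0$.

If $\tau_v=0$, the equation says that $m$ is a multiplier, and Lemma 2.1 applies. ∎

This proves Theorem 5(2). For a datum $\mathfrak D=(\mathfrak p,v,\omega)$ we can now define
$$E(\mathfrak D)=E(V,\Gamma_v,\alpha_{v,\omega}).$$
Since $g$ vanishes on $\mathbb Re$, the restriction of $E(\mathfrak D)$ to the ray $\mathbb R_+e$ is exactly the exponential system of $\mathfrak k$.

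## 7. Proof of Theorem 1

Let $E$ be decomposable. By Theorem 3 and the Namitha–Sundar theorem, $E\cong E(V,\Gamma,\alpha)$. By Theorem 4, we may take $V$ to come from a pencil. By Proposition 5.1 and (2.6), we may take $\Gamma=\Gamma_v$. By Proposition 6.2, $\tau_v=0$, and multiplication of the fibres by Borel phases changes $\alpha$ to $\alpha_{v,\omega}$. This proves part (1).

For parts (2) and (3) we first determine the form of an isomorphism.

**Lemma 7.1.** Every isomorphism $\Psi:E(\mathfrak D)\to E(\mathfrak D')$ has the form
$$\Psi_a=\lambda_a\mathcal F(U)W(\xi_a),$$
where $U$ is a unitary intertwining the pencils, $\lambda_a\in\mathbb T$ and $\xi_a\in K_a$. This form is unique.

*Proof.* An operator $\lambda\mathcal F(J)W(\xi)$, with $J$ unitary, sends the line through $\varepsilon(f)$ to the line through $\varepsilon(J(f+\xi))$. So it determines $J$, $\xi$ and $\lambda$. This gives uniqueness.

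By (A2), $\Psi$ has the stated form on the ray $\mathbb R_+e$, for some unitary $U:\mathfrak k\to\mathfrak k'$. Fix $a\in P$, and take $n$ with $b=ne-a\in P$. Use the factorisation $\mathcal F(K_{ne})=\mathcal F(K_a)\otimes\mathcal F(V_aK_b)$ and its primed version. By multiplicativity, $\Psi_{ne}$ is a scalar multiple of
$$\Psi_a\otimes\Big(\mathcal F(V_a')\,W(\Gamma'(a,b))\,\Psi_b\,W(-\Gamma(a,b))\,\mathcal F(V_a)^*\Big).\tag{7.1}$$

Weyl operators split as tensor products. Hence $\mathcal F(U|_{K_{ne}})=R_1\otimes R_2$ for unitaries $R_1,R_2$. We may normalise both to preserve the vacuum. Applying this identity to one-particle vectors gives $UK_a\subset K_a'$ and $UV_aK_b\subset V_a'K_b'$. Since $UK_{ne}=K'_{ne}$, both inclusions are equalities. Consequently
$$R_1=\mathcal F(U|_{K_a}),\qquad R_2=\mathcal F(U|_{V_aK_b}).$$

The first factor in (7.1) now shows that $\Psi_a=\lambda_a\mathcal F(U)W(\xi_a)$. This holds for every element of $P$, in particular for $b$. The second factor shows that $\Psi_b$ has the same form with $V_a'^*UV_a$ in place of $U$.

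By uniqueness, $V_a'^*UV_a=U$ on $K_b$. Since $UV_aK_b=V_a'K_b'$, this gives $UV_a=V_a'U$ on $K_{ne-a}$. These spaces have dense union as $n\to\infty$. So $U$ intertwines $V$ and $V'$, and hence the pencils. ∎

For an intertwiner $U$, the operators $\mathcal F(U)$ identify $E(\mathfrak p,U^*v',\omega')$ with $E(\mathfrak D')$. So we may assume that $\mathfrak p'=\mathfrak p$ and $U=1$. It remains to solve (2.4) and (2.5).

By Proposition 5.1, equation (2.4) says that $\xi_a=k[a]$, where $k\in\mathfrak k^\infty$ and $v'=v+Ak$. For this $\xi$,
$$\vartheta(a,b)=\operatorname{Im}\langle(\pi(a)k)[b],g(a)[b]\rangle-\operatorname{Im}\langle g'(a)[b],k[b]\rangle .$$
Using (4.6) and $g(sa)=isv(a)+O(s^2)$, we get
$$\vartheta(sa,sb)=-s^2\operatorname{Re}\big\langle\sigma(b)\big(2v(a)+A(a)k\big),k\big\rangle+O(s^3).$$
Antisymmetrising in $a$ and $b$ gives
$$\operatorname{curv}\big(\alpha_{v,\omega}\exp(i\vartheta)\big)=\omega+2\operatorname{Re}\langle w,k\rangle+\langle\gamma k,k\rangle=Q(k).\tag{7.2}$$

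If (2.5) holds, taking curvatures gives $\omega'=Q(k)$.

Conversely, suppose $\omega'=Q(k)$. By (2.6), the function $\alpha_{v,\omega}\exp(i\vartheta)$ solves (2.3) for $\Gamma_{v'}$. By (7.2) and Proposition 6.2, equation (2.5) has a Borel solution $\lambda$. Two such solutions differ by a Borel character of $P$, which is the restriction of a unique continuous character of $\mathbb R^d$.

Thus the isomorphisms are exactly the families $\lambda_a\mathcal F(U)W(k[a])$ with $(U,k)$ satisfying (1.1), and $\lambda$ is determined up to a character. By the Weyl relations, $(U,k)$ followed by $(U',k')$ gives $(U'U,k+U^*k')$. This is the composition law of the maps $\xi\mapsto U(\xi-k)$. Parts (2) and (3) follow. ∎

## 8. Consequences

### 8.1 Proof of Theorem 5(3) and 5(4)

First, $\tau_{v+Ak}=\tau_v$ for every $k\in\mathfrak k^\infty$. Indeed, with $v_t=v+tAk$,
$$\frac d{dt}\tau_{v_t}(x,y,z)=\sum_{\rm cyclic}\operatorname{Im}\langle\gamma(x,y)k,v_t(z)\rangle=\operatorname{Im}\Big\langle k,\sum_{\rm cyclic}\gamma(x,y)v_t(z)\Big\rangle .$$
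The last sum vanishes because $v_t$ is closed.

Choose a basis $x_1,\dots,x_d$ of $\mathbb R^d$, and put $\Delta=\sum_jA(x_j)^2$. Then $\ker\Delta=\mathfrak k^0$. Let $\Pi_\delta$ be the spectral projection of $\Delta$ for $(\delta,\infty)$, where $\delta>0$.

With $h=\sum_jA(x_j)v(x_j)$, closedness gives $\Delta v=Ah$. So the smooth vector $m_\delta=\Delta^{-1}\Pi_\delta h$ satisfies
$$Am_\delta=\Pi_\delta v,\qquad v^0+Am_\delta\to v\quad(\delta\to0).\tag{8.1}$$
Hence $\tau_v=\lim\tau_{v^0+Am_\delta}=\tau_{v^0}$, which is (3).

For (4), note that $0$ is in the joint spectrum of $A$ exactly when it is in the spectrum of $\Delta$. There are three cases.

* If $0$ is not in the spectrum, then $v=Am_\delta$ for small $\delta$. So $H^2(P,V)=0$.
* If $0\ne k\in\mathfrak k^0$, take a nonzero linear functional $\ell$ with $\ell(e)=0$. Then $x\mapsto\ell(x)k$ is closed. It is not of the form $Ak'$, because $Ak'$ takes values orthogonal to $\mathfrak k^0$.
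* If $0$ is in the spectrum but is not an eigenvalue, choose unit vectors $k_n$ in spectral subspaces of $\Delta$ for disjoint sets $I_n\subset(0,4^{-n})$. Then $v=\sum_nAk_n$ is closed. If $v=Ak$, the $n$-th spectral component of $k$ is $k_n$ for every $n$, which is impossible. ∎

These results explain the two cases found in [NS]. For the shifts considered there, $\mathfrak k=L^2(G)$ for a quotient $G$ of $\mathbb R^d/\mathbb Re$, and $\pi$ acts by translation. If $G$ is not compact, then $\mathfrak k^0=0$, so every cocycle is admissible.

If $G$ is compact, then $0$ is isolated in the spectrum of $\Delta$. By (8.1), the classes are the real-linear maps $v:\mathbb R^d/\mathbb Re\to\mathbb C$. Here $\tau_v=\ell\wedge\operatorname{Im}v\wedge\operatorname{Re}v$, where $\ell(x)=\langle\sigma(x)1,1\rangle$. Since $\ell(e)\neq0$, this vanishes exactly when $\operatorname{Re}v$ and $\operatorname{Im}v$ are linearly dependent.

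### 8.2 Proof of Corollary 2

Take $e=(1,1)$. The solutions of (P1) are
$$\sigma(x)=x_1B+x_2(1-B),\qquad A(x)=(x_2-x_1)A,$$
with $0\le B\le1$ and $A$ self-adjoint. Then $\gamma((1,0),(0,1))=A$, so (P2) always holds.

The closed maps are $x\mapsto(x_2-x_1)v$ with $v\in\mathfrak k^\infty$, and every 3-form vanishes. The polynomial $Q$, evaluated on the standard basis, is $q$. Theorem 1 therefore gives the corollary with $v$ and $k$ restricted to smooth vectors.

Removing this restriction does not change the set of classes. Any $v\in\mathfrak k$ is made smooth by translating by $k=-A^{-1}1_{\{|A|>1\}}v$. If $v$ and $v+Ak$ are both smooth, then so is $k$. ∎

The same argument gives
$$H^2(\mathbb R_+^2,V)\cong\mathfrak k/\operatorname{Ran}A .$$
By Theorem 4, the irreducible pure isometric representations of $\mathbb R_+^2$ correspond to the irreducible pairs $(A,B)$.

For example, here is the list, without repetition, of the decomposable systems over $\mathbb R_+^2$ with index one along the diagonal. One chooses $B\in[0,1]$ and one of the polynomials
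$$q(\xi)=\mu|\xi|^2+\theta\quad(\mu,\theta\in\mathbb R),\qquad q(\xi)=2r\operatorname{Re}\xi\quad(r>0).$$

### 8.3 Units

A *normalised unit* is a measurable multiplicative section of unit vectors.

**Corollary 8.1.** The normalised units of $E(\mathfrak D)$, modulo characters, correspond bijectively to the points $p\in\mathfrak k^\infty$ with $Q(p)=0$ and $dQ(p)=0$.

*Proof.* Let $u$ be a normalised unit. By (A1), $u_{ne}$ is a multiple of an exponential vector, and hence so is its tensor factor $u_a$. Write $u_a=\lambda_aW(\xi_a)\Omega$.

A multiple of a Weyl operator is determined by its value on $\Omega$. So $u$ is a unit exactly when $\lambda_aW(\xi_a)$ is an isomorphism $E(\mathfrak p,0,0)\to E(\mathfrak D)$. By Theorem 1, these isomorphisms, modulo characters, correspond to the vectors $k\in\mathfrak k^\infty$ with $v=Ak$ and $\omega=\langle\gamma k,k\rangle$.

Put $p=-k$. The first condition is equivalent to $\gamma p+w=0$, that is, to $dQ(p)=0$. Given this, the second is equivalent to $Q(p)=0$. ∎

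### 8.4 Twists by multipliers

Two systems are *projectively isomorphic* if they become isomorphic after the product of one is multiplied by a multiplier. By Lemma 2.1, twisting $E(\mathfrak D)$ changes $\omega$ by an arbitrary 2-form. So passing to projective isomorphism classes amounts to forgetting $\omega$. The next result says exactly what is lost.

**Corollary 8.2.** Let $w^0(x,y)=\sigma(x)v^0(y)-\sigma(y)v^0(x)$, and put
$$N_v=\{\operatorname{Re}\langle w^0,k\rangle:k\in\mathfrak k^0\}\subset\Lambda^2(\mathbb R^d)^* .$$
Then $E(\mathfrak p,v,\omega)\cong E(\mathfrak p,v,\omega')$ if and only if $\omega'-\omega\in N_v$. Hence the isomorphism classes within this projective class form an affine space over $\Lambda^2(\mathbb R^d)^*/N_v$.

*Proof.* Suppose that $U$ commutes with the pencil and $U^*v=v+Ak$. Let $k^0$ be the projection of $k$ onto $\mathfrak k^0$. We show that
$$Q(k)-\omega=2\operatorname{Re}\langle w^0,k^0\rangle .\tag{8.2}$$
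This suffices by Theorem 1, since $U=1$ with any $k\in\mathfrak k^0$ is such a pair.

Applying spectral projections to $U^*v=v+Ak$ and using (8.1) gives
$$U^*v^0=v^0,\qquad U^*m_\delta=m_\delta+\Pi_\delta k .$$
So the polynomial $Q^0(\xi)=\langle\gamma\xi,\xi\rangle+2\operatorname{Re}\langle w^0,\xi\rangle$ is invariant under $U^*$. Put $k_\delta=k^0+\Pi_\delta k$. Since $\gamma$ is symmetric and $\gamma k^0=0$,
$$\begin{aligned}\langle\gamma k_\delta,k_\delta\rangle+2\operatorname{Re}\langle w^0+\gamma m_\delta,k_\delta\rangle&=Q^0(m_\delta+k_\delta)-Q^0(m_\delta)\\&=Q^0(U^*m_\delta+k^0)-Q^0(m_\delta)\\&=2\operatorname{Re}\langle w^0,k^0\rangle .\end{aligned}$$
As $\delta\to0$, we have $k_\delta\to k$, $\gamma k_\delta\to\gamma k$ and $w^0+\gamma m_\delta\to w$. This gives (8.2). ∎
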